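\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{newTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\scZ}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[J-balanced metrics and Chow stability]{About J-balanced metrics and Chow stability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Dervan-Keller \cite{DK} and Hashimoto-Keller \cite{HK}, a J-balanced metric exists exactly when a certain linear system is Chow stable. We give a short proof of both implications. The Chow forms of the members of the system fit into one polynomial, and the Gaussian mean of its logarithm computes the J-balancing functional. No degeneration of the manifold is needed. We also determine what happens when the linear system has base points.
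\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L_1,L_2$ be ample line bundles over a connected projective manifold $M$ of dimension $n\geq 2$, and let $\chi\in c_1(L_2)$ be a K\"ahler form. The stationary points of the J-flow of S.K. Donaldson \cite{D1} are the K\"ahler forms $\omega\in c_1(L_1)$ that solve
\begin{equation}\label{critical}
\chi\wedge\omega^{n-1}=\gamma\,\omega^n,\qquad \gamma=\frac{L_2.L_1^{n-1}}{L_1^n}.
\end{equation}
Much of the interest in this equation comes from the case $L_2=K_M$, where a solution forces the Mabuchi energy to be proper, by work of X.X. Chen \cite{Ch} and of J. Song and B. Weinkove \cite{SW}.

R. Dervan and J. Keller \cite{DK} found a finite dimensional counterpart of \eqref{critical}, whose solutions are the \emph{J-balanced metrics}. They showed that if such a metric exists then the linear system $|L_2|$ is Chow stable, which means that each nontrivial 1-parameter subgroup gives positive Chow weight to a general member. Y. Hashimoto and J. Keller proved the converse and so obtained an equivalence \cite[Theorem 1]{HK}. Following M. Lejmi and G. Sz\'ekelyhidi \cite{LS}, they write $\chi$ as a signed average of divisors, which requires $L_2$ to be very ample. Donaldson's slope formula \cite{D2} for the test configuration induced on each divisor then controls the balancing functional along rational geodesics. The irrational geodesics are the delicate point. They are reached by a rational approximation that preserves flat limits, followed by a splitting of the generator into two pieces with the same central fibre.

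In this note we prove the equivalence (Theorem \ref{main}) without any of these steps. The Chow forms of the members of $|L_2|$ are the specializations of a single polynomial $R$. In a given basis, the Chow weight of $|L_2|$ is thus the maximum of finitely many integral linear forms, one for each monomial of $R$. The balancing functional is the Gaussian mean of $\log|R|^2$ up to a bounded term, so its slope is the same maximum, whether or not the direction is rational. Convexity does the rest. We use no result of \cite{DK} or \cite{HK}. The inputs are Bertini's theorem, the Poincar\'e-Lelong formula and two classical properties of Chow forms, stated in Section \ref{linsys}.

The ingredients have a history. For a single variety, the link between balanced embeddings and Chow stability is due to S. Zhang \cite{Zh} and H. Luo \cite{Luo}. Zhang used Deligne pairings to express the energy as the logarithm of a norm of the Chow point; see also \cite{Pa1,PS}. R. Reboulet \cite{Reb} extended Zhang's isometry to mixed Chow lines and applied it to \eqref{critical} through the stability of pairs. Our Proposition \ref{energy} is a formula of this kind, and \cite{Reb} is the closest work to it. Here it is proved in a few lines, without Deligne pairings. Averaging the logarithm of a Chow form one argument at a time is a device from the theory of heights \cite{Ph,BGS}, and such Mahler measures are used in K\"ahler geometry by S.T. Paul \cite{Pa2}. Lemma \ref{crofton} is the computation of B. Shiffman and S. Zelditch \cite{SZ}, the convexity in Lemma \ref{convex} is known from \cite{LS,DK}, and the final argument follows G. Kempf and L. Ness \cite{KN}. Our contribution is to observe that $R$ carries the stability notion of \cite{DK}, and to draw from this a self-contained proof.

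The proof gives the equivalence as soon as $|L_2|$ is free of base points, so it includes the very ample case treated in \cite{HK}. That stability implies existence is proved even when there are base points. Section \ref{basepoints} shows that the other implication can then be false.

\section{J-balanced metrics}

In this section we set up notation and recall the definition from \cite{DK}. Let $r$ be such that $L=L_1^r$ is very ample, and put $V=H^0(M,L)$ and $N=\dim V-1$. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Fix hermitian metrics $h$ on $L$ and $h_2$ on $L_2$, with $c_1(h_2)=\chi$.

A basis $z=(z_0,\dots,z_N)$ of $V$, seen as a column vector, embeds $M$ in $\pr^N$. We set
$$\phi_z=\log\sum_i|z_i|_h^2,\qquad \omega_z=c_1(h)+dd^c\phi_z,$$
so that $\omega_z$ is the pull-back of the Fubini-Study form, and we consider the hermitian matrix
$$\mu(z)_{ij}=\int_M\frac{z_i\bar z_j}{\sum_k|z_k|^2}\,\chi\wedge\omega_z^{n-1}.$$

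\begin{definition}[\cite{DK} J-balanced metric]
The basis $z$ and the metric $\omega_z\in c_1(L_1^r)$ are \emph{J-balanced} if $\mu(z)$ is a multiple of the identity.
\end{definition}

Let $\fa=\{a\in\mathbb{R}^{N+1}:\sum_i a_i=0\}$. For $a\in\fa$ we denote by $z^a$ the basis $(e^{a_0/2}z_0,\dots,e^{a_N/2}z_N)$.

\section{Equivalence with Chow stability}

\subsection{The Chow form of a linear system}\label{linsys}

Let $Y\subset M$ be a prime divisor. The tuples $(\sigma_1,\dots,\sigma_n)\in V^n$ with a common zero on $Y$ form an irreducible hypersurface. Its reduced equation $R_Y$, defined up to a scalar, is the \emph{Chow form} of $Y$, and it is homogeneous of degree $\deg Y$ in each $\sigma_j$ \cite[Chapter 3]{GKZ}. For an effective divisor $D=\sum k_YY$ one sets $R_D=\prod R_Y^{k_Y}$. In \cite{HK} the Chow point is a section over a Grassmannian. The polynomial $R_D$ is its pull-back to $V^n$, and pull-back is injective and $SL(V)$-equivariant, so the two have the same weights. We need two classical facts.

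\begin{enumerate}[(C1)]
\item \emph{Product formula} \cite{CW}. Fix $j$. For general $(\sigma_i)_{i\neq j}$, the set $\Gamma$ of their common zeros on $Y$ consists of $\deg Y$ smooth points. As a function of $\sigma_j$, the form $R_Y$ is then a nonzero multiple of $\prod_{x\in\Gamma}\sigma_j(x)$.
\item \emph{Algebraic dependence} \cite[Section 5.4]{MFK}. In a flat family of subschemes of $\pr^N$, the Chow point of the fibre defines a morphism on the base. In particular $D\mapsto[R_D]$ is a morphism on $|L_2|$.
\end{enumerate}

Assume that $W=H^0(M,L_2)\neq0$, and write $D_s$ for the divisor of $s\in W\setminus\{0\}$. A morphism between projective spaces is given by homogeneous polynomials of equal degree with no common zero. Hence (C2) provides a homogeneous polynomial $R$ on $W\times V^n$ such that
\begin{equation}\label{R}
R(s,\cdot)\text{ is a Chow form of }D_s\text{ for every }s\neq0.
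\end{equation}
In a basis $z$ of $V$ it reads
\begin{equation}\label{P}
P_z(s,\xi):=R\Big(s,\sum_i\xi_{1i}z_i,\dots,\sum_i\xi_{ni}z_i\Big)=\sum_\alpha c_\alpha(s)\prod_{j,i}\xi_{ji}^{\alpha_{ji}}.
\end{equation}
For any $a\in\fa$, rational or not, we set
$$\ell_\alpha(a)=\sum_{j,i}\alpha_{ji}a_i,\qquad w_z(a)=\max\{\ell_\alpha(a):c_\alpha\not\equiv0\}.$$

Every 1-parameter subgroup $\lambda$ of $SL(V)$ has the form $\lambda(\tau)z_i=\tau^{a_i}z_i$ for some basis $z$ and some integral $a\in\fa$. The \emph{Chow weight} of $\lambda$ for $D$ is the Hilbert-Mumford weight of $R_D$, that is, minus the least exponent of $\tau$ in $R_D\circ\lambda(\tau)^{-1}$. For $D=D_s$ it is $\max\{\ell_\alpha(a):c_\alpha(s)\neq0\}$, so it equals $w_z(a)$ for general $s$.

\begin{definition}[\cite{DK}, {\cite[Definition 3.8]{HK}}]
The linear system $|L_2|$ is \emph{Chow stable at level $r$} if, for each nontrivial 1-parameter subgroup $\lambda$ of $SL(V)$, the Chow weight of $\lambda$ for a general $D\in|L_2|$ is positive.
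\end{definition}

\begin{lemma}\label{real}
The system $|L_2|$ is Chow stable at level $r$ if and only if $w_z(a)>0$ for every basis $z$ and every $a\in\fa\setminus\{0\}$.
\end{lemma}

\begin{proof}
The cone $\{a\in\fa:w_z(a)\leq0\}$ is defined by finitely many linear inequalities with integer coefficients, so it is generated by its integral points. Stability says that, for each $z$, the only such point is $0$.
\end{proof}

\begin{remark}
Let $SL(V)$ act trivially on $W$. Then $w_z(a)$ is the Hilbert-Mumford weight of $R$ itself. Chow stability of $|L_2|$ is therefore ordinary GIT stability of the point $[R]$; compare \cite[Remark 3.9]{HK}. For very ample $L_2$, the polynomial $R$ is the mixed resultant of \cite[Chapter 3]{GKZ}. For instance, if $M=\pr^n$ and $L=L_2=\mathcal{O}(1)$, then $R=\det(s,\sigma_1,\dots,\sigma_n)$ and $w_z(a)=-\min_i a_i$. This system is stable although none of its members is.
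\end{remark}

\subsection{J-balanced metrics and the mean of the Chow form}

We now prove the theorem of Dervan-Keller and Hashimoto-Keller in the following form.

\begin{newTheorem}\label{main}
Let $L_1^r$ be very ample, let $L_2$ be ample with $|L_2|\neq\emptyset$, and let $\chi\in c_1(L_2)$ be any K\"ahler form.
\begin{enumerate}[(i)]
\item If $|L_2|$ is Chow stable at level $r$, then $(M,L_1,L_2)$ has a J-balanced metric in $c_1(L_1^r)$.
\item The converse holds if $|L_2|$ has no base point, in particular if $L_2$ is very ample.
\end{enumerate}
\end{newTheorem}

Replacing $(L_2,\chi)$ by $(L_2^k,k\chi)$ does not change the J-balanced metrics. So for an arbitrary ample $L_2$, they exist if and only if $|L_2^k|$ is Chow stable at level $r$, where $k\geq 1$ is any integer such that $|L_2^k|$ has no base point.

We begin with two elementary lemmas on Gaussian means. A \emph{Gaussian vector} $\xi\in\comp^q$ has density $\pi^{-q}e^{-|\xi|^2}$, and $\E$ denotes the mean. We put $c=\E\log|\xi_1|^2$, a finite absolute constant.

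\begin{lemma}\label{mahler}
Let $P\neq0$ be a homogeneous polynomial of degree $\delta$ on $\comp^q$, and let $\|P\|$ be the maximum of $|P|$ on the unit sphere. Then $\log|P(\xi)|^2$ is integrable and
$$\delta c\leq\E\log|P(\xi)|^2-\log\|P\|^2\leq\delta\,\E\log|\xi|^2.$$
\end{lemma}

\begin{proof}
The upper bound comes from $|P(\xi)|\leq\|P\|\,|\xi|^\delta$. After a unitary change of variables, the maximum is attained at $(1,0,\dots,0)$. The sub-mean value inequality in $(\xi_2,\dots,\xi_q)$ then gives
$$\E\log|P(\xi)|^2\geq\E\log|P(\xi_1,0,\dots,0)|^2=\log\|P\|^2+\delta c,$$
which is the lower bound.
\end{proof}

We call $\sigma=\sum_i\xi_iz_i$ a \emph{$z$-Gaussian section} when $\xi$ is a Gaussian vector. By unitary invariance, $\log|\sigma(x)|_h^2-\phi_z(x)$ has the law of $\log|\xi_1|^2$ at each $x\in M$. Hence
\begin{equation}\label{mean}
\E\log|\sigma(x)|_h^2=\phi_z(x)+c.
\end{equation}
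From now on $s$ is the Gaussian section of $L_2$ attached to a fixed basis $(s_k)$ of $W$. In the same way
$$\E\log|s|_{h_2}^2=v+c,\qquad\text{where } v=\log\sum_k|s_k|_{h_2}^2.$$
The function $v$ is integrable and bounded above. It is bounded if $|L_2|$ has no base point. Distinct random sections are always taken to be independent.

\begin{lemma}\label{crofton}
\emph{(a)} For every smooth $(n-1,n-1)$-form $\beta$ on $M$,
$$\E\int_{D_s}\beta=\int_M\chi\wedge\beta+\int_Mv\,dd^c\beta.$$
\emph{(b)} Let $\sigma_1,\dots,\sigma_{n-1}$ be Gaussian sections attached to bases of $V$ with Fubini-Study forms $\omega_1,\dots,\omega_{n-1}$. Let $\Gamma$ be the set of their common zeros on a prime divisor $Y$. For every smooth function $f$ on $M$,
$$\E\sum_{x\in\Gamma}f(x)=\int_Yf\,\omega_1\wedge\dots\wedge\omega_{n-1}.$$
\end{lemma}

\begin{proof}
For (a), take the mean of the Poincar\'e-Lelong formula $[D_s]=\chi+dd^c\log|s|_{h_2}^2$. By \eqref{mean}, the same argument on a locally closed submanifold $X\subset M$ shows that the zero current of a $z$-Gaussian section on $X$ has mean $\omega_z|_X$.

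Let $X_0=Y_{\rm reg}$ and $X_k=X_{k-1}\cap\{\sigma_k=0\}$. By Bertini's theorem, almost surely these intersections are transverse and $X_{n-1}=\Gamma$. If $f$ vanishes near $Y_{\rm sing}$, averaging over $\sigma_k$ therefore turns
$$\int_{X_k}f\,\omega_{k+1}\wedge\dots\wedge\omega_{n-1}\qquad\text{into}\qquad\int_{X_{k-1}}f\,\omega_k\wedge\dots\wedge\omega_{n-1}.$$
Doing this for $k=n-1,\dots,1$ proves (b) for such $f$. Both sides of (b) are finite measures carried by $Y_{\rm reg}$, so they agree for all $f$.
\end{proof}

With $P_z$ as in \eqref{P} and $\xi\in\comp^{n(N+1)}$ a Gaussian vector, we define a functional on the bases of $V$ by
$$F(z)=\E\log|P_z(s,\xi)|^2-\int_Mv\,\omega_z^n.$$
Its growth can be read from the monomials of $P_z$.

\begin{lemma}\label{slope}
For every basis $z$ and every $a\in\fa$, the function $F(z^{ta})-t\,w_z(a)$ is bounded below for $t\geq0$. It is bounded if $|L_2|$ has no base point.
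\end{lemma}

\begin{proof}
Passing from $P_z$ to $P_{z^{ta}}$ multiplies $c_\alpha$ by $e^{t\ell_\alpha(a)/2}$. So $e^{-tw_z(a)/2}P_{z^{ta}}$ tends to a nonzero polynomial as $t\to+\infty$, and Lemma \ref{mahler} gives
$$\E\log|P_{z^{ta}}|^2=t\,w_z(a)+O(1).$$
The measures $\omega_{z^{ta}}^n$ are positive and have the same mass, so the bounds on $v$ take care of the other term.
\end{proof}

Next we identify $F$ with the balancing functional.

\begin{proposition}\label{energy}
For two bases $z,z'$ put $\psi=\phi_{z'}-\phi_z$ and $\Omega=\sum_{j=1}^n\omega_{z'}^{j-1}\wedge\omega_z^{n-j}$. Then
$$F(z')-F(z)=\int_M\psi\,\chi\wedge\Omega.$$
\end{proposition}

\begin{proof}
Let $Y$ be a prime divisor. Denote by $m_j$ the mean of $\log|R_Y(\sigma_1,\dots,\sigma_n)|^2$ when the first $j$ sections are $z'$-Gaussian and the others are $z$-Gaussian. Fubini's theorem applies by Lemma \ref{mahler}, and we integrate in $\sigma_j$ first. For almost all $(\sigma_i)_{i\neq j}$, property (C1) says that
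$$\log|R_Y|^2=\sum_{x\in\Gamma}\log|\sigma_j(x)|_h^2+(\text{a term independent of }\sigma_j).$$
By \eqref{mean} and Lemma \ref{crofton}(b),
$$m_j-m_{j-1}=\E\sum_{x\in\Gamma}\psi(x)=\int_Y\psi\,\omega_{z'}^{j-1}\wedge\omega_z^{n-j}.$$
Thus $m_n-m_0=\int_Y\psi\,\Omega$. We sum this identity over the components of $D_s$ with their multiplicities, and then average over $s$. By \eqref{R} and Lemma \ref{crofton}(a),
$$\E\log|P_{z'}|^2-\E\log|P_z|^2=\E\int_{D_s}\psi\,\Omega=\int_M\psi\,\chi\wedge\Omega+\int_Mv\,dd^c\psi\wedge\Omega.$$
This is the claim, because $dd^c\psi\wedge\Omega=\omega_{z'}^n-\omega_z^n$.
\end{proof}

In particular $F$ is smooth, and $F(Uz)=F(z)$ for unitary $U$. Applying the proposition to nearby points of a smooth path of bases, we get
\begin{equation}\label{first}
\frac{d}{dt}F(z(t))=n\int_M\dot\phi\;\chi\wedge\omega^{n-1},\qquad \phi=\phi_{z(t)},\quad\omega=\omega_{z(t)}.
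\end{equation}
For $z(t)=e^{tA/2}z$ with $A$ hermitian we have $\dot\phi=z^*Az/z^*z$ at $t=0$, so that
\begin{equation}\label{moment}
\frac{d}{dt}\Big|_{t=0}F(e^{tA/2}z)=n\tr\big(A\,\mu(z)\big).
\end{equation}
Hence $z$ is J-balanced if and only if \eqref{moment} vanishes for all trace-free hermitian $A$.

\begin{lemma}\label{convex}
For $a\in\fa\setminus\{0\}$, the function $t\mapsto F(z^{ta})$ is strictly convex.
\end{lemma}

\begin{proof}
Put $\eta=\frac{\sqrt{-1}}{2\pi}\partial\dot\phi\wedge\bar\partial\dot\phi$. Differentiating \eqref{first} and integrating by parts,
$$\frac{d^2}{dt^2}F(z^{ta})=\int_Mn\big(\ddot\phi\,\omega-(n-1)\eta\big)\wedge\chi\wedge\omega^{n-2}.$$
It suffices to show that the integrand is positive wherever no $z_i$ vanishes. Trivialize $L$ holomorphically near such a point and let $S=\sum_ie^{ta_i}|z_i|^2$, so that $\omega=dd^c\log S$. For a $(1,0)$-vector $u$, let $b_i=dz_i(u)/z_i$. With respect to the positive probabilities $e^{ta_i}|z_i|^2/S$ on $\{0,\dots,N\}$, differentiation gives
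$$\ddot\phi=\Var(a),\qquad\partial\dot\phi(u)=\Cov(b,a),\qquad\partial\bar\partial\log S(u,\bar u)=\Var(b).$$
So $\ddot\phi>0$, since the $a_i$ are not all equal, and $\eta\leq\ddot\phi\,\omega$ by Cauchy-Schwarz. As $\eta$ has rank at most one, there is an $\omega$-unitary frame in which $\eta=\diag(\kappa,0,\dots,0)$, with $\kappa\leq\ddot\phi$. In this frame the integrand is
$$\Big(\ddot\phi\,\chi_{1\bar1}+(\ddot\phi-\kappa)\sum_{k\geq2}\chi_{k\bar k}\Big)\,\omega^n,$$
which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying a basis by a scalar changes neither $\mu(z)$ nor $w_z$. We may therefore work in one $SL(N+1,\comp)$-orbit $\scZ$ of bases. Pick $z\in\scZ$, and set $G(A)=F(e^{A/2}z)$ for $A$ trace-free hermitian. By polar decomposition, every element of $\scZ$ is $Ue^{A/2}z$ for some $A$ and some $U\in SU(N+1)$, and $F$ takes the value $G(A)$ there. Moreover, diagonalizing $A=U^*\diag(a)U$, we have
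\begin{equation}\label{ray}
G(tA)=F\big((Uz)^{ta}\big).
\end{equation}
By Lemma \ref{convex}, $G$ is strictly convex on each line through $0$.

(i) Suppose that $|L_2|$ is Chow stable. By \eqref{ray} and Lemmas \ref{real} and \ref{slope}, $G(tA)\to+\infty$ as $t\to+\infty$ for each $A\neq0$. The set $K=\{G\leq G(0)\}$ is closed and star-shaped about $0$. If it contained a sequence with $\|A_k\|\to\infty$, it would contain the half-line through any limit point of $A_k/\|A_k\|$, which is impossible. So $K$ is compact and $G$ has a minimum. Then $F$ has a minimum on $\scZ$, and a minimizing basis is J-balanced by \eqref{moment}.

(ii) Take for $z$ a J-balanced basis. Then $dG(0)=0$ by \eqref{moment}, so $G(A)>G(0)$ for all $A\neq0$ by strict convexity. Let $\varepsilon>0$ be the minimum of $G-G(0)$ on the unit sphere. Convexity gives $G(A)\geq G(0)+\varepsilon\|A\|$ for $\|A\|\geq1$, so the sublevel sets of $F$ in $\scZ$ are compact. For any $y\in\scZ$ and $a\in\fa\setminus\{0\}$, the path $y^{ta}$ leaves every compact subset of $\scZ$ as $t\to+\infty$. Hence $F(y^{ta})\to+\infty$. Since $|L_2|$ has no base point, Lemma \ref{slope} forces $w_y(a)>0$, and $|L_2|$ is Chow stable.
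\end{proof}

\section{The case of base points}\label{basepoints}

The statement of \cite[Theorem 1]{HK} only asks that $L_2$ be ample, while its proof takes $L_2$ very ample through \cite[Theorem 3.11]{HK}. One may ask whether the hypothesis in Theorem \ref{main}(ii) can be dropped without passing to a power of $L_2$. It cannot.

\begin{proposition}
Let $(M,L_2)$ be a principally polarized abelian variety, let $\chi\in c_1(L_2)$ be translation invariant, and take $L_1=L_2$ and $r\geq3$. Then there is a J-balanced metric in $c_1(L_1^r)$, but $|L_2|$ is not Chow stable at level $r$.
\end{proposition}

\begin{proof}
The bundle $L$ is very ample by Lefschetz's theorem. Take $h=h_2^r$. The holomorphic automorphisms of $L$ that cover translations of $M$ form the theta group, which acts irreducibly on $V$ \cite[Section 1]{Mum}. Since $c_1(h)$ is translation invariant, each such automorphism $g$ can be rescaled to preserve $h$. If $z$ is an $L^2$-orthonormal basis, then $g^*z=Uz$ with $U$ unitary. As $\chi$ is invariant, a change of variables gives $\mu(z)=\mu(g^*z)=U\mu(z)U^*$. By Schur's lemma, $z$ is J-balanced.

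On the other hand, $|L_2|$ has a single member $\Theta=\{\theta=0\}$. Choose a basis $y$ of $V$ with $y_0=\theta^r$. Since $y_0$ vanishes on $\Theta$, property (C1) shows that $P_y$ involves none of the variables $\xi_{j0}$. Therefore $w_y(N,-1,\dots,-1)=-n\deg\Theta<0$.
\end{proof}

\end{document}
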